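\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\begin{document}

\title[Completeness of biorthogonal systems]
{Systems biorthogonal to reproducing kernels:
necessary and sufficient conditions for completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov and Belov showed that the system biorthogonal to a complete
minimal system of reproducing kernels may be incomplete, and found
separate conditions for completeness and for incompleteness. We obtain
a necessary and sufficient condition for all such biorthogonal systems
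to be complete in an arbitrary de Branges space or model subspace
$K_\Theta$, and we describe the subspaces they span. The criterion
extends to spaces of entire functions with a Riesz basis of kernels
whose nodes have finite convergence exponent. For dense real nodes it
becomes an explicit condition on the spectral weights. We also show
that incomplete biorthogonal systems exist whenever a Clark measure
charges the spectrum of $\Theta$, in particular whenever the spectrum
has positive length.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of the problem}
Let $\Hg$ be a Hilbert space of functions analytic in a domain
$\mathcal D$, with reproducing kernels $k_\lambda$. If
$\{k_\lambda\}_{\lambda\in\Lambda}$ is \emph{exact} (complete and
minimal), there are unique functions $g_\lambda\in\Hg$ with
$g_\lambda(\lambda')=\delta_{\lambda\lambda'}$ on $\Lambda$. We call
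their closed linear span a \emph{biorthogonal span}. The space has the
\emph{Young property} if it has no biorthogonal span other than $\Hg$.

\begin{question}
Which spaces have the Young property? Which subspaces are biorthogonal
spans?
\end{question}

Young \cite{Y} established the property for the Paley--Wiener space,
and Fricain \cite{Fr} for model subspaces generated by inner functions
with bounded derivative. Baranov and Belov \cite{BB}, answering a
question of Nikolski, showed that it can fail. Further sufficient
conditions, and examples of infinite defect with prescribed nodes, were
found in connection with rank one perturbations \cite{BY,Bar}. The
spectral synthesis problem, in which completeness of the biorthogonal
system is assumed, was solved for de Branges spaces in \cite{BBB}. As
far as we know, no characterization of the Young property has been
available, even when the nodes are the integers.

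Our answer uses two notions. A closed subspace $M\ne\{0\}$ is
\emph{nearly invariant} if $f/(z-\lambda)\in M$ whenever $f\in M$,
$\lambda\in\mathcal D$ and $f(\lambda)=0$. Such a subspace has no common
zeros. We denote its reproducing kernels by $k^M_z$. A
\emph{multiplier of $M$} is a function $\phi$ analytic in $\mathcal D$
such that $\phi M\subset\Hg$. Multiplication by $\phi$ is then bounded
from $M$ to $\Hg$, by the closed graph theorem.

\subsection{The class $\mathfrak R$}
As in \cite{BB}, let $\mathfrak R$ be the class of reproducing kernel
Hilbert spaces of entire functions which are closed under division by
zeros and have a Riesz basis of normalized kernels. We consider only
infinite-dimensional spaces. Up to an equivalent norm, which affects
none of our statements, such a space consists of the functions
\begin{equation}\label{rep}
f(z)=F(z)\sum_n\frac{a_nb_n^{1/2}}{z-t_n},\qquad
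\|f\|^2=\sum_n|a_n|^2<\infty
\end{equation}
(see \cite{BMS,BB}). Here $F$ is an entire function with simple zeros
$T=\{t_n\}$, $b_n>0$, and $\sum_n b_n/(1+|t_n|^2)<\infty$. We call $a_n$
the \emph{coordinates} of $f$, and write $\ell^2(T,b)$ for the $L^2$
space of the measure $\sum_n b_n\delta_{t_n}$.

If $T\subset\RR$, we take $F$ real on $\RR$. This case gives the de
Branges spaces $\Hg(E)$, where $E$ has no real zeros. A \emph{de Branges
subspace} is a nearly invariant subspace closed under the map
$f\mapsto f^*$, where $f^*(z)=\overline{f(\bar z)}$.

\subsection{Main theorems}
By \cite[Theorems 1.1 and 1.2]{BB}, the Young property fails if
$\sum_nb_n<\infty$, and it holds if $\sum_nb_n=\infty$ and
$b_n\gtrsim(1+|t_n|)^{-N}$ for some $N$. The last inequality forces $T$
to have finite convergence exponent. Our first theorem makes no
assumption on the weights.

\begin{theorem}\label{main}
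Let $\Hg\in\mathfrak R$, and let $T$ be real or have finite convergence
exponent. Then $\Hg$ has the Young property if and only if for every
nearly invariant subspace $M\ne\Hg$ there is a transcendental entire
function $U$ such that
\begin{equation}\label{minor}
|U(z)|\,\|k_z^M\|\le\|k_z\|,\qquad z\in\CC .
\end{equation}
If $T\subset\RR$, the biorthogonal spans are exactly the de Branges
subspaces for which no such $U$ exists.
\end{theorem}

That biorthogonal spans in de Branges spaces are de Branges subspaces
is known; see \cite{BB2}, and also \cite{Mal}. The new point is to
decide which subspaces occur.

For dense nodes the subspaces can be eliminated from the criterion. Let
either $p=1$ and $T\subset\RR$, or $p=2$ and $T\subset(0,\infty)$. Put
$T_p=\{s\in\RR: s^p\in T\}$ and consider the condition
\begin{itemize}
\item[(G)] $T_p$ carries a nonzero finite complex measure whose Fourier
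transform vanishes on an interval.
\end{itemize}
Mitkovski and Poltoratski \cite{MP} proved that three properties of a
separated real sequence are equivalent: it carries such a measure; its
interior Beurling--Malliavin density is positive; every entire function
of zero exponential type bounded on it is constant. Thus (G) holds for
$T=\mathbb Z$ with $p=1$, and for $t_n=n^\gamma$, $n\ge1$,
$0<\gamma\le2$, with $p=2$.

\begin{theorem}\label{explicit}
Assume {\rm(G)}. Then $\Hg$ has the Young property if and only if there
is no entire function $S\not\equiv0$ such that $S(z^p)$ has zero
exponential type and
\[
\sum_n|S(t_n)|^2b_n<\infty .
\]
\end{theorem}

For $p=1$ the ``if'' part follows from \cite[Theorem 3.2]{BB}. Theorem
1.1 of \cite{BB} treats the obstruction $S\equiv1$; under (G), every
such $S$ is an obstruction.

For separated $T$ and $p=1$, condition (G) cannot be weakened. If it
fails, there is a nonconstant $U$ of zero type bounded on $T$. Then
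$S=(U-U(i))/(z-i)$ is square summable on $T$, although the space with
$b_n\equiv1$ has the Young property by \cite[Theorem 1.2]{BB}. The same
choice of $S$ gives the following example.

\begin{example}
{\rm Let $T=\mathbb Z$ and let $X\subset\mathbb Z$ be infinite. Put
$b_n=1$ on $X$ and $b_n=e^{-|n|}$ off $X$. The Young property holds if
and only if $X$ has positive interior Beurling--Malliavin density.}
\end{example}

\subsection{Size of the defect}
Call $f\in\Hg$ \emph{small} if
\[
\limsup_{|y|\to\infty}\,|y|^{-1}\log\big|(f/F)\big((iy)^p\big)\big|<0 .
\]
Call a de Branges subspace \emph{full} if it contains a function which
is not small.

\begin{theorem}\label{size}
Assume {\rm(G)}. The biorthogonal spans are exactly the full de Branges
subspaces. If the polynomials belong to $\ell^2(T,b)$ and are not dense
there, some biorthogonal span has infinite codimension.
\end{theorem}

The last assertion is a converse to \cite[Theorem 1.4]{BB}, according
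to which density of the polynomials makes all codimensions finite.

\subsection{Model subspaces}
Let $\Theta$ be a nonconstant inner function in the disc $\DD$, and let
$K_\Theta=H^2\ominus\Theta H^2$. The half-plane case reduces to this one
by a conformal map. The next theorem holds for every $\Theta$.

\begin{theorem}\label{model}
A subspace of $K_\Theta$ is a biorthogonal span if and only if it is
nearly invariant and all its multipliers are constant. Hence $K_\Theta$
has the Young property if and only if each nearly invariant subspace
$M\ne K_\Theta$ has a nonconstant multiplier.
\end{theorem}

Let $\sigma(\Theta)=\{\zeta\in\TT:\liminf_{z\to\zeta}|\Theta(z)|=0\}$.
For $\alpha\in\TT$, the Clark measure $\mu_\alpha$ is the measure whose
Poisson integral is ${\rm Re}\,\frac{\alpha+\Theta}{\alpha-\Theta}$.

\begin{theorem}\label{clark}
If $\mu_\alpha(\sigma(\Theta))>0$ for some $\alpha$, then $K_\Theta$
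does not have the Young property. This applies whenever
$\sigma(\Theta)$ has positive length. If some $\mu_\alpha$ is not purely
atomic, there is a biorthogonal span of infinite codimension.
\end{theorem}

The case of an atom on $\sigma(\Theta)$, that is, of a Carath\'eodory
point in the spectrum, is \cite[Theorems 1.6 and 4.1]{BB}. Spectra with
interior points and Clark measures with continuous parts were left open
in \cite[Remark 5.2]{BB}.

Two limitations should be stated. We do not know whether Theorem
\ref{main} holds for non-real $T$ of infinite convergence exponent.
Also, we obtain a test in terms of the weights alone only under (G).

We write $A\lesssim B$ if $A\le CB$ with a constant $C$, and denote by
$m$ and $m_2$ normalized arc length and area. The imaginary part of $z$
is $y$.

\section{Proof of Theorem \ref{model}}

The first lemma is standard. In it, $\Hg$ is either $K_\Theta$ or a
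space in $\mathfrak R$. Call $g\in\Hg\setminus\{0\}$ \emph{maximal} if
$\phi g\in\Hg$, with $\phi$ analytic in $\mathcal D$, implies that
$\phi$ is constant.

\begin{lemma}\label{basic}
{\rm(a)} A biorthogonal span is nearly invariant and contains a maximal
function. In particular, its multipliers are constant.

{\rm(b)} If a nearly invariant subspace $M$ contains a maximal function
$g$ with simple zeros, there is a biorthogonal span $M'$ with
$g\in M'\subset M$.
\end{lemma}

\begin{proof}
(a) Fix $\lambda_0\in\Lambda$ and put $g=g_{\lambda_0}$. If
$\phi g\in\Hg$, then $(\phi-\phi(\lambda_0))g$ vanishes on $\Lambda$ and
so is zero. Thus $g$ is maximal. If $a$ were a multiple zero of $g$, or
a zero outside $\Lambda$, then $g\cdot(z-\lambda_0)/(z-a)\in\Hg$ would
vanish on $\Lambda$. Hence the linear span $L$ of the $g_\lambda$
consists of the products $gr$, where $r$ is rational, bounded at
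infinity, and has only simple poles, all at zeros of $g$.

Given $a\in\mathcal D$, we can choose $\lambda_0$ so that $g(a)\ne0$.
The bounded operator $f\mapsto(f-f(a)g/g(a))/(z-a)$ preserves $L$, and
hence its closure. This gives near invariance.

(b) Let $\Lambda$ consist of the zeros of $g$ and one more point
$\lambda_0$. A function vanishing on $\Lambda$ equals $\phi g$ with
$\phi(\lambda_0)=0$, so it is zero. Up to constants, the functions
$g\cdot(z-\lambda_0)/(z-\lambda)$, $\lambda\in\Lambda$, are biorthogonal
to the kernels. They belong to $M$.
\end{proof}

Recall that $f\in K_\Theta$ if and only if $f\in H^2$ and
$\bar z\Theta\bar f\in H^2$. We use repeatedly that a function of the
Smirnov class with boundary values in $L^2$ belongs to $H^2$. The next
lemma follows from Dyakonov's description of moduli in model subspaces
\cite{Dy}.

\begin{lemma}\label{fejer}
Let $I$ be inner, $h_j\in K_I$, and $0<\sum_j\|h_j\|^2<\infty$. Then
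there is an outer $h\in K_I$ with $|h|^2=\sum_j|h_j|^2$ on $\TT$.
\end{lemma}

\begin{proof}
Let $h$ be the outer function with this modulus. Then
$\bar zI|h|^2=\sum_jh_j\cdot\bar zI\bar h_j$ belongs to $H^1$. Dividing
by $h$ gives $\bar zI\bar h\in H^2$.
\end{proof}

\begin{lemma}\label{struct}
Let $M\subset K_\Theta$ be nearly invariant with only constant
multipliers. Then there are an outer function $w$ and an inner function
$I$ with $I(0)=0$ such that
\[
M=wK_I=\{f\in K_\Theta: f/w\in L^2\},\qquad \Theta\bar w=Iw\ \text{ on }\TT,
\]
and $\|wh\|=\|h\|$ for $h\in K_I$.
\end{lemma}

\begin{proof}
By Hitt's theorem \cite{Hi}, $M=wN$, where $N$ is a closed backward
shift invariant subspace containing $1$, and multiplication by $w$ is
isometric on $N$. Since $w\Theta\notin K_\Theta$, we have $N\ne H^2$.
So $N=K_I$ with $I(0)=0$.

The inner factor $J$ of $w$ has no zeros and divides every element of
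$M$. Therefore $1/J$ is a multiplier, and $w$ is outer.

Since $wI/z\in K_\Theta$, we have $\Theta\bar w\bar I\in H^2$. Thus
$\Theta\bar w=J_0Iw$ with $J_0$ inner. For $h\in K_I$,
\[
\bar z\Theta\overline{J_0wh}=w\cdot\bar zI\bar h\in H^2 .
\]
Hence $J_0$ is a multiplier, so it is constant, and we absorb it into
$I$. Finally, if $f\in K_\Theta$ and $f/w\in L^2$, then both $f/w$ and
$\bar zI\overline{(f/w)}=\bar z\Theta\bar f/w$ belong to $H^2$. So
$f/w\in K_I$.
\end{proof}

The main step is to find a single element of $M$ which detects the
absence of multipliers. The argument is a minimax argument of the kind
used in the factorization theorems of Pietsch and Maurey. Lemma
\ref{fejer} supplies the convexity.

\begin{lemma}\label{minimax}
In the setting of Lemma \ref{struct} there is an outer $h\in K_I$ with
$|h|\ge1$ such that every analytic $\phi$ satisfying
\begin{equation}\label{three}
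w\phi\in H^2,\qquad w\bar\phi\in H^2,\qquad wh\phi\in L^2
\end{equation}
is constant. Here $\bar\phi$ is the conjugate of the boundary function.
\end{lemma}

\begin{proof}
Put
\begin{gather*}
\mathcal K=\{\phi:\ w\phi\in H^2,\ w\bar\phi\in H^2,\
\phi(0)=0,\ \phi'(0)=1\},\\
\mathcal W=\{1+|u|^2:\ u\in K_I,\ \|u\|\le1\},\qquad
\mathcal J(\phi,W)=\int_\TT|w\phi|^2W\,dm\in[0,\infty].
\end{gather*}
The set $\mathcal K$ is closed and convex in $L^2(|w|^2m)$. The set
$\mathcal W$ is convex by Lemma \ref{fejer}. With the convention
$\inf\emptyset=\infty$, we claim that
\begin{equation}\label{sup}
\sup_{W\in\mathcal W}\ \inf_{\phi\in\mathcal K}\mathcal J(\phi,W)=\infty .
\end{equation}

Suppose that the left side is less than some $C<\infty$. The sets
$\mathcal K_W=\{\phi\in\mathcal K:\mathcal J(\phi,W)\le3C\}$ are bounded,
convex and, by Fatou's lemma, closed. So they are weakly compact.
Assume that $\mathcal K_{W_1}\cap\dots\cap\mathcal K_{W_n}=\emptyset$,
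and let
\[
\Gamma=\{x\in\RR^n:\ \text{there is }\phi\in\mathcal K\text{ with }
\mathcal J(\phi,W_j)\le x_j\text{ for all }j\}.
\]
This convex set is nonempty, as one sees by taking
$W=\frac1n\sum_jW_j$. It misses the open set $\{x:\max_jx_j<3C\}$.
Separating the two sets, we get a probability vector $q$ such that
$\sum_jq_jx_j\ge3C$ on $\Gamma$. Now take
$W=\frac12\sum_j(q_j+\frac1n)W_j\in\mathcal W$ and $\phi\in\mathcal K$
with $\mathcal J(\phi,W)\le C$. All $\mathcal J(\phi,W_j)$ are finite,
and $\sum_jq_j\mathcal J(\phi,W_j)\le2C$, a contradiction.

By compactness, some $\phi$ lies in all the sets $\mathcal K_W$. For
every $u\in K_I$, the functions $\phi wu$ and
$\bar z\Theta\overline{\phi wu}=(w\bar\phi)(\bar zI\bar u)$ then belong to
$H^1\cap L^2=H^2$. So $\phi$ is a nonconstant multiplier of $M$. This
contradiction proves \eqref{sup}.

Choose $W_j\in\mathcal W$, $j\ge1$, with
$\inf_{\mathcal K}\mathcal J(\cdot,W_j)\ge4^j$. Since $1\in K_I$, Lemma
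\ref{fejer} gives an outer $h\in K_I$ with
$|h|^2=\sum_j2^{-j}W_j\ge1$. Then $wh\phi\notin L^2$ for all
$\phi\in\mathcal K$. If a nonconstant $\phi$ satisfied \eqref{three},
with $\phi-\phi(0)=cz^k+\dots$ and $c\ne0$, then
$(\phi-\phi(0))/(cz^{k-1})$ would belong to $\mathcal K$ and would still
satisfy \eqref{three}. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Necessity is Lemma \ref{basic}(a). For sufficiency take $w,I,h$ from
Lemmas \ref{struct} and \ref{minimax}, and write $\bar zI\bar h=hJ$ with
$J$ inner. As in \cite[Section 4]{BB}, we use a Frostman shift. There is
$\gamma\in\DD$ such that $B=(J-\gamma)/(1-\bar\gamma J)$ is a Blaschke
product with simple zeros, possibly a constant. Indeed, Frostman's
exceptional set and the set of critical values of $J$ have zero area.
Put
\[
g=wh(J-\gamma)=OB,\qquad O=wh(1-\bar\gamma J).
\]
Then $g\in M$, the function $O$ is outer, $w/O\in H^\infty$, and
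$\bar z\Theta\bar g=O$.

Let $\phi$ be analytic and $\phi g\in K_\Theta$. Then
$\phi O=\phi g/B\in H^2$ and
$\bar\phi O=\bar z\Theta\overline{\phi g}\in H^2$. So \eqref{three}
holds, and $\phi$ is constant. Thus $g$ is maximal, and Lemma
\ref{basic}(b) gives a biorthogonal span $M'$ with $g\in M'\subset M$.

Lemma \ref{struct} applies to $M'$ as well. It shows that $M'$ contains
every $f\in K_\Theta$ with $|f|\lesssim|g|$ on $\TT$. Since
$|w|\lesssim|g|$, it contains $w(K_I\cap H^\infty)$, which is dense in
$M$. Hence $M'=M$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $\Hg$ satisfies the hypotheses of Theorem \ref{main},
and $M$ is nearly invariant. After a real translation we may assume that
$0\notin T$. Let $e_n=b_n^{1/2}F/(z-t_n)$ be the orthonormal basis from
\eqref{rep}. Let $P$ be the orthogonal projection onto $M$, and let $Q$
be the one onto $M^\perp$. Then
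\[
\|Pe_n\|=\frac{\|k^M_{t_n}\|}{\|k_{t_n}\|},\qquad
\kappa(z):=\frac{\|k_z\|}{|F(z)|}
=\Big(\sum_n\frac{b_n}{|z-t_n|^2}\Big)^{1/2}.
\]
The compact operator $D$ defined by $De_n=e_n/t_n$ satisfies $Df=f/z$
when $f(0)=0$, as one sees by comparing values on $T$.

\begin{lemma}\label{count}
Let $Y=\{n:\|Pe_n\|^2\le1/2\}$. For all large $N$,
\[
\sum_{n\in Y}(1+|t_n|)^{-N}<\infty,\qquad
\int_\CC\kappa^{1/2}(1+|z|)^{-N}\,dm_2<\infty .
\]
\end{lemma}

\begin{proof}
If $T$ has finite convergence exponent, only the integral needs
attention. For $|z|\le r$ and $r\ge1$ we have
$\kappa(z)\lesssim1+\sum_{|t_n|\le2r}b_n^{1/2}/|z-t_n|$. Since
$b_n^{1/2}\lesssim1+|t_n|$, the integral of $\kappa$ over $|z|\le r$
grows at most polynomially.

Let $T\subset\RR$. Then $\kappa(z)\lesssim(1+|z|)/|y|$, which settles
the integral. Fix $f_0\in M$ with $f_0(0)=1$ and put
$Lf=(f-f(0)f_0)/z$. The operator $L$ preserves $M$, and $L-D$ has rank
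one. We show that the compact operator $V=QL|_{M^\perp}$ has no
eigenvalue $1/\lambda$. If $f\in M^\perp$ and $u=Lf-f/\lambda\in M$, then
\[
(1-z/\lambda)f=u_1+(z-\lambda)u,\qquad u_1=f(0)f_0+\lambda u\in M .
\]
Hence $u_1(\lambda)=0$. Division by $z-\lambda$ gives $f\in M$, so
$f=0$.

Thus $V$ has spectrum $\{0\}$. Since $D$ is selfadjoint, $V-V^*$ has
finite rank. By the Sakhnovich--Matsaev theorem \cite[Chapter III]{GK},
a compact operator with spectrum $\{0\}$ and Hilbert--Schmidt imaginary
part is Hilbert--Schmidt. Therefore $QL=VQ$, and hence $QD$, is
Hilbert--Schmidt. This means that $\sum_n\|Qe_n\|^2/t_n^2<\infty$.
Finally, $\|Qe_n\|^2\ge1/2$ for $n\in Y$.
\end{proof}

The next lemma turns a pointwise bound into a multiplier. The device of
dividing by a polynomial comes from the proof of
\cite[Theorem 1.2]{BB}.

\begin{lemma}\label{point}
Let $\rho:\CC\to[0,\infty]$ be measurable, and suppose that for some $N$
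\[
\rho(t_n)\lesssim(1+|t_n|)^N,\qquad
\int_\CC\rho\,(1+|z|)^{-N}dm_2<\infty .
\]
If a transcendental entire function $U$ satisfies
$|U(z)|\|k_z^M\|\le\rho(z)\|k_z\|$ on $\CC$, then $M$ has a nonconstant
multiplier.
\end{lemma}

\begin{proof}
Take an integer $N\ge3$ which is also large enough for Lemma
\ref{count}. By Picard's theorem, some $U-c$ has infinitely many zeros.
Dividing out $3N$ of them, we get a transcendental $U_1$ with
\begin{equation}\label{gain}
|U_1(z)|\,\|k_z^M\|\lesssim(1+|z|)^{-3N}(1+\rho(z))\,\|k_z\| .
\end{equation}
In particular, $|U_1(t_n)|\|Pe_n\|\lesssim(1+|t_n|)^{-N}$.

Let $f\in M$ have coordinates $a_n$. For $n\notin Y$ the values
$U_1(t_n)$ are bounded. For $n\in Y$ we use $|a_n|\le\|f\|\|Pe_n\|$ and
Lemma \ref{count}. It follows that $\{U_1(t_n)a_n\}\in\ell^2$. Let
$f_1\in\Hg$ have these coordinates. Then $R=(U_1f-f_1)/F$ is entire.

By \eqref{gain},
\[
|U_1f/F|^{1/3}\lesssim(1+|z|)^{-N}(1+\rho+\kappa^{1/2}),
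\]
and the right side is integrable over $\CC$. Also
$f_1/F=\sum_nc_n/(z-t_n)$ with $\sum_n|c_n|/(1+|t_n|)<\infty$. The mean
of $|z-t|^{-1}$ over the disc $|z-z_0|<r$ is $O(1/(r+|t-z_0|))$, so the
mean of $|f_1/F|$ over this disc tends to $0$ as $r\to\infty$. Hence so
does the mean of the subharmonic function $|R|^{1/3}$. Thus $R(z_0)=0$
for every $z_0$, and $U_1f=f_1\in\Hg$.
\end{proof}

\begin{lemma}\label{equiv}
The subspace $M$ has a nonconstant multiplier if and only if
\eqref{minor} holds for some transcendental entire $U$.
\end{lemma}

\begin{proof}
The ``if'' part is Lemma \ref{point} with $\rho=1$. A multiplier of
norm at most $1$ satisfies \eqref{minor}. So it remains to produce a
transcendental multiplier from a nonconstant polynomial one.

Dividing by linear factors, we see that $z$ is a multiplier. Thus
$\sum_n|t_na_n|^2\lesssim\|f\|^2$ on $M$, the unit ball of $M$ is
compact, and $d=\dim M<\infty$. Some nonzero element of $M$ vanishes at
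$0$ to order at least $d-1$. Dividing it by powers of $z$, we get a
basis $g,zg,\dots,z^{d-1}g$ of $M$. The function $g$ has no zeros.

The functions in $\Hg$ vanishing at $0$ to order at least $d-1$ form an
infinite-dimensional Hilbert space, which has no countable Hamel basis.
So one of them, $f$, is not a polynomial multiple of $g$. Then
$f/(z^{d-1}g)$ is a transcendental multiplier.
\end{proof}

For non-real $T$ we have no analogue of Lemma \ref{fejer}. We choose a
maximal function at random instead.

\begin{lemma}\label{gauss}
Let $T$ have finite convergence exponent, and let $M$ have only constant
multipliers. Then $M$ contains a maximal function with simple zeros.
\end{lemma}

\begin{proof}
Choose an integer $N$ such that $D^N$ is Hilbert--Schmidt. Let $M_N$
consist of the elements of $M$ vanishing at $0$ to order at least $N$.
Take an orthonormal basis $\{u_j\}_{j\ge1}$ of $M$ composed of bases of
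$M_N$ and of the finite-dimensional space $M\ominus M_N$. Put
$v_j=u_j/z^N=D^Nu_j$ if $u_j\in M_N$, and $v_j=u_j$ otherwise. Since $z$
is not a multiplier, we can also choose $v_0\in M$ with
$zv_0\notin\Hg$. Then $v_j\in M$, $\sum_j\|v_j\|^2<\infty$, and
\[
s(z):=\Big(\sum_{j\ge0}|v_j(z)|^2\Big)^{1/2}
\ge(1+|z|)^{-N}\|k_z^M\|>0 .
\]
Let $g=\sum_{j\ge0}\gamma_jv_j$, where the $\gamma_j$ are independent
standard complex Gaussian variables. The series converges in $M$ almost
surely. For each $z$, the variable $\xi(z)=g(z)/s(z)$ is standard
complex Gaussian, so $\mathbb E|\xi(z)|^{-1}=\sqrt\pi$. Hence, almost
surely,
\begin{equation}\label{as}
\int_\CC\frac{dm_2(z)}{|\xi(z)|(1+|z|)^3}<\infty,\qquad
\sum_n\frac1{|\xi(t_n)||t_n|^{2N}}<\infty .
\end{equation}

Almost surely $g$ has no zero in common with $v_0$. Given the other
$\gamma_j$, it can have a multiple zero elsewhere only if $-\gamma_0$ is
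one of the countably many critical values of $(g-\gamma_0v_0)/v_0$.
Also, $zg\in\Hg$ for at most one value of $\gamma_0$. So we can fix
$g\in M$ with simple zeros such that $zg\notin\Hg$ and \eqref{as} holds.

Let $U$ be entire and $Ug\in\Hg$. Then
\[
|U(z)|\|k_z^M\|\le\rho(z)\|k_z\|,\qquad
\rho(z)=\|Ug\|\,(1+|z|)^N/|\xi(z)| .
\]
By \eqref{as} and Lemma \ref{point}, $U$ is a polynomial. If it were
nonconstant, division by linear factors would give $zg\in\Hg$. So $g$ is
maximal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{basic}(a) and \ref{equiv}, a biorthogonal span is nearly
invariant and admits no transcendental $U$ in \eqref{minor}. This proves
that the stated condition is sufficient for the Young property.

Conversely, let $M$ admit no such $U$. By Lemma \ref{equiv} its
multipliers are constant. If $T$ has finite convergence exponent, Lemmas
\ref{gauss} and \ref{basic}(b) give a biorthogonal span inside $M$. So
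the Young property fails when $M\ne\Hg$.

Let $T\subset\RR$, so that $\Hg=\Hg(E)$. Division by $E$, followed by
the usual change of variable from $\CC^+$ to $\DD$, identifies $\Hg$
with a model subspace and $M$ with a nearly invariant subspace of it.
Let $\phi$ be analytic in $\CC^+$ with $\phi M\subset\Hg$. Then
$\phi=(\phi f)/f$ for every nonzero $f\in M$. Since $M$ has no common
zeros in $\CC$, the function $\phi$ is entire, and hence constant. By
Theorem \ref{model}, $M$ is itself a biorthogonal span. Finally,
$|f^*|=|f|$ on $\RR$, so Lemma \ref{struct} shows that $f^*\in M$ for
$f\in M$. Thus $M$ is a de Branges subspace.
\end{proof}

\section{Dense nodes and the size of the defect}

We assume (G) and prove Theorems \ref{explicit} and \ref{size}. Call a
measure $\nu$ on $T_p$ \emph{admissible} if
$\int(1+|s|)^{-1}d|\nu|(s)<\infty$, and put
$C\nu(z)=\int(z-s)^{-1}d\nu(s)$. This function is $O((1+|z|)/|y|)$,
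tends to $0$ along non-horizontal rays, and belongs to the Smirnov class
in both half-planes. In particular, its mean types are nonpositive. If
its mean type in a half-plane is $-a$, then
$|C\nu(z)|\le e^{-a|y|+o(|z|)}$ along each non-horizontal ray there.

If $\sum_n|c_n|/(1+|t_n|)<\infty$, then $\sum_nc_n/(z^p-t_n)=C\nu$ for
an admissible $\nu$. For $p=2$ this measure has masses
$\pm c_n/(2\sqrt{t_n})$ at $\pm\sqrt{t_n}$. Thus
$\check f(z):=(f/F)(z^p)$ is such a transform for every $f\in\Hg$. A
nonzero $f$ is small exactly when both mean types of $\check f$ are
negative.

Let $\nu_0$ be the measure from (G). After multiplying it by an
exponential, we may assume that its Fourier transform vanishes on
$(-a_0,a_0)$. Writing $C\nu_0$ as a Laplace transform, we get
\begin{equation}\label{gap}
|C\nu_0(z)|\le\|\nu_0\|\,e^{-a_0|y|}/|y| .
\end{equation}

\begin{lemma}\label{commute}
Let $W$ be an entire function of exponential type, and let $\nu$ and
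$W\nu$ be admissible. If $W\,C\nu\to0$ along the four rays
$\arg z=\pm\pi/4,\pm3\pi/4$, then $W\,C\nu=C(W\nu)$.
\end{lemma}

\begin{proof}
The difference $R$ of the two sides is entire, and
$|R(z)|\lesssim e^{c|z|}/|y|$. Averaging $\log^+|R|$ over unit discs
shows that $R$ has exponential type. It tends to $0$ along the four
rays, so $R=0$ by the Phragm\'en--Lindel\"of principle.
\end{proof}

\begin{lemma}\label{raise}
Let $f\ne0$ be small, and let $-a$ be the larger mean type of
$\check f$. Then $f_s=f\cos(sz^{1/p})$, $0\le s\le a$, is a continuous
curve in $\Hg$. The functions $f_s$ with $s<a$ are small, and $f_a$ is
not.
\end{lemma}

\begin{proof}
For $s<a$, Lemma \ref{commute} with $W=\cos sz$ shows that $f_s$ is the
element of $\Hg$ with coordinates $a_n\cos(st_n^{1/p})$. Dominated
convergence gives continuity and the case $s=a$. Multiplication by
$\cos sz$ adds $s$ to both mean types.
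\end{proof}

Let $\mathcal Z$ be the set of entire functions $S$ such that $S(z^p)$
has zero exponential type and belongs to the Cartwright class. The
second part of the next lemma is a version of
\cite[Section 2 and Theorem 3.2]{BB}.

\begin{lemma}\label{zero}
Let $M$ be a full de Branges subspace. Every multiplier of $M$ belongs
to $\mathcal Z$. If $h\in M^\perp$ has coordinates $h_n$, there is
$S\in\mathcal Z$ with $S(t_n)=\bar h_nb_n^{-1/2}$ for all $n$.
\end{lemma}

\begin{proof}
For $f\in M$ with coordinates $a_n$, put
$\Phi_f=F\sum_na_n\bar h_n/(z-t_n)$. If $f,g\in M$ and
$\lambda\notin T$, then $(f(\lambda)g-g(\lambda)f)/(z-\lambda)$ belongs
to $M$. Its orthogonality to $h$ says that
$f(\lambda)\Phi_g(\lambda)=g(\lambda)\Phi_f(\lambda)$. So $S=\Phi_f/f$
does not depend on $f\ne0$. It is entire, because $M$ has no common
zeros, and it has the required values on $T$.

Let $G$ be either $S$ or a multiplier. For each $f\in M$, the product
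$G(z^p)\check f(z)$ is the Cauchy transform of an admissible measure.
Since $M$ is full and closed under $f\mapsto f^*$, for each half-plane
there is $f\in M$ such that $\check f$ has mean type zero there. Hence
$G(z^p)$ has bounded type and nonpositive mean type in both half-planes.
By Krein's theorem \cite[Lecture 16]{Le}, such an entire function is in
the Cartwright class and has zero exponential type.
\end{proof}

\begin{lemma}\label{nomult}
A full de Branges subspace $M$ has only constant multipliers.
\end{lemma}

\begin{proof}
Let $U$ be a multiplier of norm at most $1/2$. Put
$\Omega=\{n:|U(t_n)|>1\}$, and let $\Pi$ be the projection onto the
coordinates in $\Omega$. For $f\in M$ we have
$\|\Pi f\|\le\|Uf\|\le\|f\|/2$. With $P$ and $Q$ as in Section 3, the
operator $\Pi Q\Pi=\Pi-\Pi P\Pi$ is therefore invertible on $\Pi\Hg$. So
$\Pi M^\perp=\Pi\Hg$.

If $\Omega\ne\emptyset$, fix $j\in\Omega$ and $h\in M^\perp$ with
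$\Pi h=e_j$. Take $S$ from Lemma \ref{zero} and put $S_1=(z-t_j)S$. If
$\Omega=\emptyset$, put $S_1=1$. In both cases $S_1$ is a nonzero element
of $\mathcal Z$ which vanishes at $t_n$ for $n\in\Omega$.

By the Beurling--Malliavin multiplier theorem \cite{BM}, there is a
nonzero entire $\psi$ of exponential type at most $a_0/2$ such that
$W_0(z)=\psi(z)S_1(z^p)$ is bounded by $1$ on $\RR$. Then
$|W_0(z)|\le e^{a_0|y|/2}$.

We now take powers, as in the known arguments for P\'olya sequences (see
\cite{MP}). For each $k\ge1$, the function $W=W_0(z)U(z^p)^k$ is bounded
by $1$ on $T_p$. Since $U\in\mathcal Z$ and \eqref{gap} holds, Lemma
\ref{commute} gives
\[
|U(z^p)|^k\,|W_0(z)C\nu_0(z)|=|C(W\nu_0)(z)|\le\|\nu_0\|/|y| .
\]
Letting $k\to\infty$, we see that $|U|\le1$ on a dense subset of $\CC$.
So $U$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
By Lemma \ref{raise}, a maximal function is not small. So every
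biorthogonal span, which is a de Branges subspace by Theorem \ref{main},
is full. The converse follows from Lemmas \ref{nomult} and \ref{equiv}
and Theorem \ref{main}.

Now let the polynomials be a non-dense subset of $\ell^2(T,b)$, and put
\[
M=\Big\{f\in\Hg:\ \sum_na_nb_n^{1/2}t_n^k=0,\ k=0,1,\dots\Big\}.
\]
This closed subspace is nonzero and has infinite codimension. Expanding
\eqref{rep} in powers of $1/z$ shows that $f\in M$ if and only if
$(f/F)(iy)=O(|y|^{-k})$ for all $k$ as $|y|\to\infty$. Hence $M$ is a de
Branges subspace, and it contains all small functions. Take a nonzero
$f\in M$. If $f$ is small, then the function $f_a$ of Lemma \ref{raise}
belongs to $M$ and is not small. Thus $M$ is full, and so it is a
biorthogonal span.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
A biorthogonal span $M\ne\Hg$ is full. Lemma \ref{zero}, applied to a
nonzero $h\in M^\perp$, gives the required $S$, with
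$\sum_n|S(t_n)|^2b_n=\|h\|^2$.

Conversely, let $S$ be as in the theorem. It cannot vanish on $T$, since
Lemma \ref{commute} and \eqref{gap} would then give
$S(z^p)C\nu_0(z)\equiv0$. So
\[
\ell(f)=\sum_na_nb_n^{1/2}S(t_n)
\]
is a nonzero bounded functional on $\Hg$. If $f$ is small, Lemma
\ref{commute} gives
\[
S(z^p)\check f(z)=\sum_n\frac{a_nb_n^{1/2}S(t_n)}{z^p-t_n}.
\]
Multiply by $z^p$ and let $z\to\infty$ along $\arg z=\pi/4$. The left
side tends to $0$ and the right side to $\ell(f)$. Thus $\ell$ vanishes
on all small functions.

We use the following consequence of de Branges' structure theorem
\cite[Theorem 40]{dB}: either $\Hg$ has a de Branges subspace of
codimension one, or the union of its proper de Branges subspaces is
dense. A subspace of codimension one contains a nonzero combination $f$
of two of the vectors $e_n$. Then $\check f$ is rational, so the subspace
is full. In the second case $\ell$ is nonzero on some proper de Branges
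subspace, which is therefore full. In both cases Theorem \ref{size} gives
a biorthogonal span different from $\Hg$.
\end{proof}

\section{Incomplete biorthogonal systems and Clark measures}

To prove Theorem \ref{clark} we may take $\alpha=1$. Put $\mu=\mu_1$ and
\[
\mathcal Ca(z)=\int_\TT\frac{a(\zeta)}{1-\bar\zeta z}\,d\mu(\zeta).
\]
The measure $\mu$ is singular. By Clark's theorem,
$a\mapsto(1-\Theta)\mathcal Ca$ is a unitary map of $L^2(\mu)$ onto
$K_\Theta$. By Poltoratski's theorem \cite{Po}, the function
$(1-\Theta)\mathcal Ca$ has radial limit $a$ at $\mu$-almost every point.
See \cite{CMR} for both results.

Let $\TT=X\cup V$ be a Borel partition with $\mu(X)>0$ and $\mu(V)>0$.
Then
\[
M_X=\{f\in K_\Theta:\ f=0\ \ \mu\text{-a.e. on }X\}
\]
is a nearly invariant subspace of codimension $\dim L^2(\mu|_X)$.

\begin{lemma}\label{tau}
Let $\phi$ be a multiplier of $M_X$. Then $\psi=(\phi-\phi(0))/z$ is also
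a multiplier, and $\psi=\mathcal C\tau$ with $\tau\in L^2(\mu)$.
Moreover, $\tau=0$ at $\mu$-almost every point at which the Poisson
integral of $\mu|_V$ is radially unbounded. In particular, $\tau=0$
$\mu$-a.e. on $V$.
\end{lemma}

\begin{proof}
The first assertion follows by division in $K_\Theta$. Let $a$ be the
indicator of $V$, and write $\phi\,\mathcal Ca=\mathcal Cc$ with
$c\in L^2(\mu)$. Subtracting the value at $0$ and dividing by $z$, we get
\[
\mathcal C(\bar\zeta c)=\phi\,\mathcal C(\bar\zeta a)+\mu(V)\,\psi .
\]
Since $\bar\zeta a$ vanishes on $X$, the first term on the right belongs
to $\mathcal CL^2(\mu)$. Hence $\psi=\mathcal C\tau$.

The function
$\psi\cdot(1-\Theta)\mathcal Ca=(1-\Theta)\mathcal C\tau\cdot\mathcal Ca$
belongs to $K_\Theta$. By Poltoratski's theorem, $\mathcal Ca$ has a
finite radial limit $\mu$-a.e. on $\{\tau\ne0\}$. But
$2\,{\rm Re}\,\mathcal Ca-\mu(V)$ is the Poisson integral of $\mu|_V$.
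As $\mu|_V$ is singular, this integral tends radially to infinity
$\mu$-a.e. on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clark}]
By Theorem \ref{model}, it suffices to find $X$ for which every $\tau$
arising in Lemma \ref{tau} is zero. If $\mu(\sigma(\Theta))>0$, one of
the following two cases occurs.
\smallskip

\noindent{\bf Case 1.} The measure $\mu$ has an atom
$\zeta_0\in\sigma(\Theta)$. This point is not isolated in the support of
$\mu$, since otherwise $\Theta(z)\to1$ as $z\to\zeta_0$. Take
$X=\{\zeta_0\}$. By Lemma \ref{tau}, $\psi=c/(1-\bar\zeta_0z)$ for a
constant $c$. Passing to boundary values, we see that multiplication by
$\psi$ preserves $L^2(\mu|_V)$. So $\psi$ is essentially bounded with
respect to $\mu|_V$, which forces $c=0$.
\smallskip

\noindent{\bf Case 2.} The continuous part $\mu_c$ of $\mu$ is nonzero.
Let $I_n(\zeta)$ be the dyadic arc of measure $2^{-n}$ containing
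$\zeta$. By singularity, $2^n\mu_c(I_n(\zeta))\to\infty$ for
$\mu_c$-almost every $\zeta$. Choose $n_1<n_2<\dots$ such that
\[
\mu_c\{\zeta:\ 2^{n_k}\mu_c(I_{n_k}(\zeta))<8^k\}<2^{-k}.
\]
In each dyadic arc $I$ of measure $2^{-n_k}$ choose a Borel set of
$\mu_c$-measure $4^{-k}\mu_c(I)$. Let $V$ be the union of all these sets
for $k\ge1$, together with the atoms of $\mu$. Then
$0<\mu_c(V)\le\mu_c(\TT)/3$. For $X=\TT\setminus V$ the measure $\mu|_X$
is therefore nonzero and continuous, so $M_X$ has infinite codimension.

By the Borel--Cantelli lemma, for $\mu_c$-almost every $\zeta$ and all
large $k$,
\[
2^{n_k}\mu(V\cap I_{n_k}(\zeta))\ge2^k .
\]
So the Poisson integral of $\mu|_V$ at $(1-2^{-n_k})\zeta$ is
$\gtrsim2^k$. Lemma \ref{tau} now gives $\tau=0$ $\mu$-a.e. on $X$ as
well as on $V$. This also proves the last assertion of the theorem.
\smallskip

Finally, Aleksandrov's formula $m=\int_\TT\mu_\alpha\,dm(\alpha)$ (see
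\cite{CMR}) shows that $\mu_\alpha(\sigma(\Theta))>0$ for some $\alpha$
whenever $m(\sigma(\Theta))>0$.
\end{proof}

\end{document}
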